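\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{myclaim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}

\title{Split graphs are the only obstruction to subquadratic diameter\\ in sparse induced-minor-closed classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which graph classes closed under induced minors allow the diameter of their sparse members to be computed in truly subquadratic time. Under the Orthogonal Vectors hypothesis, they are exactly the classes that omit at least one split graph.

More precisely, for every split graph $H$ there is an $\eps>0$ with the following property. If an $n$-vertex graph has no $H$ induced minor and has degeneracy at most $n^{\eps}$, then all its eccentricities can be computed in deterministic $O(n^{2-\eps})$ time. This covers minor-free graphs and, in the sparse regime, graphs of bounded asteroidal number, dominating pair graphs, and graphs that are a bounded number of vertex deletions away from any of these. The graphs concerned can have unbounded distance VC-dimension, and the proof rests on a new bound on their number of distance profiles.

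We also prove that a class closed under induced minors has bounded distance VC-dimension if and only if it omits a split graph and a co-bipartite graph. Hence, for classes that omit a co-bipartite graph, the dichotomy for the diameter holds at every density. In general the sparsity assumption cannot be dropped without improving combinatorial $4$-clique detection.
\end{abstract}

\section{Introduction}\label{sec:intro}

Our graphs are finite, simple, undirected and unweighted. Input graphs are connected, with $n$ vertices and $m$ edges. The \emph{eccentricity} $e(u)$ is the largest distance from $u$ to a vertex, and the \emph{diameter} is the largest eccentricity. The \emph{degeneracy} is the least $\kappa$ such that every subgraph has a vertex of degree at most $\kappa$. In particular $m\le\kappa n$.

One BFS per vertex gives all eccentricities in $O(nm)$ time. A \emph{truly subquadratic} algorithm, one running in $O(m^{2-\eps})$ time, is unlikely to exist for the diameter of general graphs~\cite{RV13}. The \emph{Orthogonal Vectors (OV) hypothesis} states that, for every $\eps>0$, no $N^{2-\eps}d^{O(1)}$-time algorithm decides whether two sets of $N$ vectors in $\{0,1\}^d$ contain an orthogonal pair.\footnote{This hypothesis used to be derived from SETH, whose refutation has recently been announced; see the discussion in~\cite{CIMY26}. To our knowledge the OV hypothesis remains open, and we assume it directly. It is used only for lower bounds.} It rules out such an algorithm already on sparse \emph{split graphs}, whose vertices can be partitioned into a clique and an independent set~\cite{RV13,BCH16}. On the other hand, many particular classes are known to be easy. The question behind this line of work is what separates the easy classes from the hard ones.

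\paragraph*{Related work.}
Two approaches have produced large easy classes. The first uses the \emph{distance VC-dimension}, that is, the VC-dimension of the family of balls. It is bounded in minor-free graphs~\cite{CEV07,BT15}, and Ducoffe, Habib and Viennot~\cite{DHV22} obtained a truly subquadratic algorithm for these graphs. Le and Wulff-Nilsen~\cite{LW24} gave a faster one by counting distance profiles, following Li and Parter~\cite{LP19}. Chan et al.~\cite{CCG25} then reached $\tilde O(mn^{1-1/(2d)})$ time for all graphs of distance VC-dimension $d$, and Zheng~\cite{Zhe26} handled real weights.

The second approach excludes asteroidal sets. An independent set $A$ is \emph{asteroidal} if, for each $a\in A$, the set $A\setminus\{a\}$ lies in one component of $G-N[a]$. Graphs with no asteroidal set of size three are \emph{AT-free}. Ducoffe~\cite{Duc21,Duc22} computed the diameter in $O(m^{3/2})$ time for AT-free graphs, and then for graphs whose asteroidal sets have bounded size. He asked about all eccentricities, about dominating pair graphs, and about graphs that become AT-free after deleting $k$ vertices~\cite{Duc22}. The first approach does not contain the second, since AT-free graphs of maximum degree $O(\log n)$ can have distance VC-dimension $\Omega(\log n)$ (see Sec.~\ref{sec:framework}).

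Classifications are known for finitely many forbidden subgraphs~\cite{JMO25} and, in part, for one forbidden induced subgraph~\cite{OPL24}. Both the minor-free classes and the classes of bounded asteroidal number are closed under \emph{induced minors}, that is, under vertex deletion and edge contraction. So is the class of split graphs. This makes induced minors a natural setting for a common explanation. We know of no earlier classification in this setting.

\paragraph*{Contributions.}
Our main result is that, on sparse graphs, split graphs are the only obstruction.

\begin{theorem}\label{thm:main}
Let $\mathcal C$ be a class of graphs closed under induced minors.
\begin{enumerate}
\item If some split graph is not in $\mathcal C$, then there is an $\eps>0$ such that all eccentricities of a graph of $\mathcal C$ with degeneracy at most $n^{\eps}$ can be computed in deterministic $O(n^{2-\eps})$ time. Consequently they can be computed in $O(\kappa mn^{1-\eps})$ time on all of $\mathcal C$.
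\item If all split graphs are in $\mathcal C$ and the OV hypothesis holds, then no such $\eps$ exists, even for the diameter.
\end{enumerate}
\end{theorem}

It is essential that $\eps$ does not depend on the degeneracy. Split graphs of constant degeneracy are easy, and the hard ones have degeneracy $n^{\delta}$ for arbitrarily small $\delta>0$.

The algorithm follows the scheme of~\cite{LW24}. We cut the graph into small pieces and, for each piece, group the remote vertices by their distances to its boundary. Our contribution is the analysis. We show that a single BFS layer contains only $n^{1-\Omega(1)}$ groups (Theorem~\ref{thm:profiles}). Otherwise we find many connected sets, each sending disjoint shortest paths to the same destinations, and assemble them into the forbidden split graph. Since the minor must be induced, most of the work goes into eliminating unwanted edges.

Our second result delimits the VC-dimension approach exactly. A graph is \emph{co-bipartite} if its vertices can be covered by two cliques.

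\begin{theorem}\label{thm:vc}
A class closed under induced minors has bounded distance VC-dimension if and only if it omits some split graph and some co-bipartite graph.
\end{theorem}

This is a metric counterpart of the fact that bipartite, split and co-bipartite graphs are the minimal hereditary classes whose neighbourhoods have unbounded VC-dimension~\cite{Loz16}. With~\cite{CCG25}, it gives a dichotomy without any sparsity assumption. It applies, for example, to all induced-minor-closed classes of chordal graphs.

\begin{corollary}\label{cor:dense}
Let $\mathcal C$ be closed under induced minors and omit a co-bipartite graph. If $\mathcal C$ omits a split graph, then the diameter on $\mathcal C$ can be computed by a Las Vegas algorithm in $O(mn^{1-\eps})$ time for some $\eps>0$. Otherwise, under the OV hypothesis, it has no truly subquadratic algorithm.
\end{corollary}

\paragraph*{Limits of the dichotomy.}
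The algorithm of Theorem~\ref{thm:main} is combinatorial. A truly subquadratic combinatorial algorithm for all densities would detect $4$-cliques in $N$-vertex graphs combinatorially in $O(N^{4-\eps})$ time (Proposition~\ref{prop:clique}). Our exponents are small, and we do not improve the bounds of~\cite{Duc22,LW24} on the classes they treat.

\paragraph*{Applications to some graph classes.}
Put $p=t^2$ and cut $[p]=\{1,\dots,p\}$ into consecutive blocks $I_1,\dots,I_t$ of size $t$. Let $S_t$ be the split graph with clique $[p]$ and independent set $\{s_1,\dots,s_t\}$, where $N(s_a)=I_a$. We call a graph \emph{$S_t$-free} if it has no $S_t$ induced minor. The set $\{s_1,\dots,s_t\}$ is asteroidal, so excluding $S_t$ amounts to excluding asteroidal sets whose members have many private connections to a clique minor. Theorem~\ref{thm:main} applies to the following graphs.
\begin{itemize}
\item $K_h$-minor-free graphs, which are $S_t$-free when $t^2\ge h$.
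\item Graphs in which every connected induced subgraph has a \emph{dominating target} of size at most $k$, that is, a set $D$ all of whose connected supersets are dominating. They are $S_{k+1}$-free. Indeed, in the subgraph induced by a model of $S_{k+1}$, the set $D$ misses the branch sets of $I_a\cup\{s_a\}$ for some $a$, and the other branch sets do not dominate that of $s_a$. This includes dominating pair graphs ($k=2$) and graphs whose asteroidal sets have size at most $k$~\cite{KKM01}.
\item Graphs that become $S_t$-free after deleting $j$ vertices. They are $S_{t+j}$-free, because a deleted vertex affects only one of the sets $I_a\cup\{s_a\}$.
\end{itemize}
For sparse graphs, this answers the questions of~\cite{Duc22} on dominating pair graphs and on graphs close to AT-free. It also gives all eccentricities for sparse graphs of bounded asteroidal number.

\paragraph*{Organization of the paper.}
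Sec.~\ref{sec:prelim} collects definitions and elementary tools. Sec.~\ref{sec:properties} studies sparse $S_t$-free graphs, and Sec.~\ref{sec:framework} bounds their number of profiles. Theorem~\ref{thm:main} is proved in Sec.~\ref{sec:alg}. Dense graphs are treated in Sec.~\ref{sec:extensions}, and open questions are in Sec.~\ref{sec:ccl}.

\section{Preliminaries}\label{sec:prelim}

We fix $t\ge3$ and $p=t^2$. All hidden constants, including those in exponents, depend only on $t$.

\paragraph*{Distances.}
Distances $d(u,v)$ are taken in $G=(V,E)$, and a \emph{geodesic} is a shortest path of $G$. We identify a path with its vertex set. The \emph{profile} of $v$ on a set $Y$ is the vector $(d(v,y))_{y\in Y}$. For $K\subseteq V$, the set $N(K)$ consists of the vertices outside $K$ with a neighbour in $K$. Two sets \emph{touch} if they intersect or are joined by an edge. Otherwise they are \emph{anticomplete}.

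\paragraph*{Induced minors.}
A graph $H$ is an induced minor of $G$ exactly when $G$ has disjoint connected \emph{branch sets} $X_v$, $v\in V(H)$, such that $X_v$ and $X_w$ touch if and only if $vw\in E(H)$. The \emph{prism} $Q_t$ consists of two $t$-cliques joined by a perfect matching.

\begin{lemma}\label{lem:universal}
Every split graph is an induced minor of some $S_t$. Every co-bipartite graph is an induced minor of some $Q_t$.
\end{lemma}
\begin{proof}
For a split graph with fewer than $t$ vertices, represent the $a$-th independent vertex by $s_a$. Represent the $j$-th clique vertex by the $j$-th elements of $I_t$ and of the blocks $I_a$ of its independent neighbours. For a co-bipartite graph, use one matching edge of the prism for each edge between the two cliques, and put its ends in the two corresponding branch sets. Add one further vertex of the proper side to each branch set.
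\end{proof}

The next two lemmas produce induced minors. Two edges are \emph{far} if they form an induced matching. Let $S_t^*$ be obtained from $S_t$ by replacing each edge with a path of length six.

\begin{lemma}\label{lem:model}
Let $X_1,\dots,X_p$ be disjoint connected sets. Let $K_1,\dots,K_p,E_1,\dots,E_t$ be pairwise anticomplete connected sets, disjoint from all the $X_i$. Suppose that every $K_j$ touches every $X_i$, and that $E_a$ touches $X_i$ exactly when $i\in I_a$. Then $S_t$ is an induced minor of $G$.
\end{lemma}
\begin{proof}
Take the branch sets $X_i\cup K_i$ and $E_a$.
\end{proof}

\begin{lemma}\label{lem:subdiv}
Assign a connected set $P_e\subseteq V$ to each edge $e$ of $S_t^*$. Suppose that $P_e$ and $P_f$ intersect when $e,f$ share an end, and are anticomplete when $e,f$ are far. Then $S_t$ is an induced minor of $G$.
\end{lemma}
\begin{proof}
For a vertex $v$ of $S_t$, let $X_v$ be the union of the sets $P_e$ over the first two edges of all paths leaving $v$. The sets $X_v$ are connected and pairwise anticomplete. For an edge $vw$, let $M_{vw}$ be the union of the sets of its two middle edges. It is connected and meets $X_v$ and $X_w$. It is anticomplete to all other sets $X_z$ and $M_{v'w'}$. For each edge $vw$, add to $X_v$ the interior of a shortest path from $X_v$ to $X_w$ in $G[M_{vw}]$.
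\end{proof}

\paragraph*{Degeneracy.}
In a degenerate graph, small sets that rarely intersect also rarely touch.

\begin{lemma}\label{lem:touch}
Let $G$ have degeneracy at most $\lambda$.
\begin{enumerate}
\item Let $K,K'$ be independent random sets of size at most $s$, each containing any given vertex with probability at most $\eta$. They touch with probability at most $2(\lambda+1)s\eta$.
\item Consider $k$ families, not necessarily distinct, each made of more than $k^2(\lambda+1)s$ disjoint sets of size at most $s$. One can choose a set from each family so that the chosen sets are pairwise anticomplete.
\end{enumerate}
\end{lemma}
\begin{proof}
Orient $G$ with out-degree at most $\lambda$. If two sets touch, then one meets the closed out-neighbourhood of the other, which has at most $(\lambda+1)s$ vertices. This gives (1). For (2), choose uniformly at random and apply (1) to all pairs.
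\end{proof}

\paragraph*{Set systems.}
A family \emph{shatters} a set $A$ if every subset of $A$ is the intersection of $A$ with a member. Its VC-dimension is the largest size of a shattered set. By the Sauer--Shelah lemma, a family of VC-dimension less than $p$ has at most $(k+1)^p$ traces on a $k$-element set. By the Erd\H{o}s--Rado sunflower lemma, any list of $M^{O(1)}$ sets of constant size, with a large enough exponent, has $M$ members whose pairwise intersections all equal one set, the \emph{core}. The rest of a member is its \emph{petal}. Repetitions in the list are allowed.

\section{Properties of sparse $S_t$-free graphs}\label{sec:properties}

\subsection{Division into small pieces}

Sparse induced-minor-free graphs are known to have sublinear separators~\cite{Dvo18,KL24}. We need to find them in subquadratic time, for which we use the following result. A minor has \emph{depth} $L$ if its branch sets induce subgraphs of diameter at most $L$.

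\begin{theorem}[\cite{PRS94}, see also~\cite{WN11}]\label{thm:prs}
Given a graph and integers $\ell,h$, one can find in $O(mn/\ell)$ time either a $K_h$ minor of depth $O(\ell\log n)$, or a set of $O(n/\ell+\ell h^2\log n)$ vertices whose removal leaves components with at most $2n/3$ vertices.
\end{theorem}

Given a partition of the edges into subgraphs, the \emph{boundary} $\partial P$ of a subgraph $P$ is the set of vertices that it shares with the others.

\begin{lemma}\label{lem:division}
Let $G$ be $S_t$-free with degeneracy $\kappa$. Let $\kappa^{20}\le r<n$, with $r$ larger than a suitable constant. In $O(mn^{4/5}\log n)$ time we can partition the edges of $G$ into connected \emph{pieces} with at most $r$ vertices each, so that $\sum_P|\partial P|=O(n/r^{1/10})$.
\end{lemma}
\begin{proof}
We first show that a $K_h$ minor of depth $L\ge1$ in $G$ has $h=O(\kappa L)$. Fix a centre in each branch set. Join every two centres by a path of $O(L)$ vertices inside their two branch sets. Map the vertices of $S_t^*$ to independent uniformly random centres, and let $P_e$ be the path between the images of the ends of $e$ (one vertex if they coincide). A given vertex lies on $P_e$ with probability at most $2/h$. By Lemma~\ref{lem:touch}(1), the paths of two far edges touch with probability $O(\kappa L/h)$. By Lemma~\ref{lem:subdiv}, some such pair touches in every outcome. Hence $h=O(\kappa L)$.

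Apply Theorem~\ref{thm:prs} to a subgraph on $\nu>r$ vertices, with $\ell=\lceil\nu^{1/5}\rceil$ and $h=\Theta(\kappa\ell\log\nu)$ large enough. It returns a separator of size $O(\nu^{4/5}+\kappa^2\nu^{3/5}\log^3\nu)\le\nu^{9/10}$. We split the subgraph into two edge-disjoint subgraphs that share only the separator, each with between $\nu/4$ and $3\nu/4$ vertices, and recurse as in~\cite{Fre87}.

Let $\sigma(\nu)$ be the largest possible total number of vertices in the final subgraphs. Since $(1/4)^{9/10}+(3/4)^{9/10}>1.05$, induction gives
\[
\sigma(\nu)\le\nu+80\nu/r^{1/10}-40\nu^{9/10}\qquad\text{for }\nu\ge r/4 .
\]
The pieces are the nontrivial components of the final subgraphs. We have $\sum_P|\partial P|\le2(\sigma(n)-n)$. Each of the $O(\log n)$ levels of the recursion takes $O(mn^{4/5})$ time.
\end{proof}

\subsection{The closure of a vertex set}\label{sec:closure}

Until the end of Sec.~\ref{sec:framework}, fix integers $T\ge\lambda\ge2$ and an $S_t$-free graph $G$ of degeneracy at most $\lambda$. A path is \emph{short} if it has at most $4T$ vertices. A set is \emph{small} if it has at most $8pT^2$ vertices.

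We enlarge a given set $Z$ so that the rest of the graph attaches to $Z$ in a simple way. The idea resembles the closure operations of sparsity theory~\cite{DDF16}. Once $Z^+$ is chosen, a set is \emph{$Z$-light} if it is small, connected and disjoint from $Z^+$.

\begin{lemma}\label{lem:closure}
Every nonempty $Z\subseteq V$ has a superset $Z^+$ of size $(T|Z|)^{O(1)}$ with the following properties.
\begin{enumerate}
\item Every vertex outside $Z^+$ has fewer than $2\lambda$ neighbours in $Z$.
\item There are no distinct $z_1,\dots,z_p\in Z$ and $Z$-light sets $K,E_1,\dots,E_t$ such that $K$ touches every $z_i$, and $E_a$ touches $z_i$ exactly when $i\in I_a$.
\end{enumerate}
\end{lemma}
The sets in (2) are allowed to overlap.
\begin{proof}
Let $X$ be the set of vertices outside $Z$ with at least $2\lambda$ neighbours in $Z$. Then $2\lambda|X|\le\lambda(|X|+|Z|)$, so $|X|\le|Z|$. Put $Z\cup X$ in $Z^+$.

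For every $p$-element set $A\subseteq Z$ and every $B\subseteq A$, choose a maximal family of disjoint small connected sets $K\subseteq V\setminus Z$ with $N(K)\cap A=B$. If it has at most $(p+t)^2(\lambda+1)\cdot8pT^2$ members, put all their vertices in $Z^+$. The size bound follows.

Suppose that (2) fails, and let $A=\{z_1,\dots,z_p\}$. By maximality, the families for the traces of $K,E_1,\dots,E_t$ on $A$ were not put in $Z^+$, so they are large. Lemma~\ref{lem:touch}(2) gives $p$ members of the first family and one of each other family, pairwise anticomplete. This contradicts Lemma~\ref{lem:model} with $X_i=\{z_i\}$.
\end{proof}

\begin{lemma}\label{lem:light}
With $Z^+$ as above, the following hold.
\begin{enumerate}
\item The family $\{N(K)\cap Z: K\text{ is $Z$-light}\}$ has VC-dimension less than $p$.
\item A $Z$-light geodesic has fewer than $3p$ vertices with a neighbour in $Z$.
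\item Let $K$ be disjoint from $Z^+$ and let $z\in K$. Suppose that every vertex of $K$ is joined to $z$ by a walk in $K$ made of at most two short geodesics. Then $|N(K)\cap Z|\le26p^2\lambda$, and $d(z,\cdot)$ takes at most $39p^2$ values on $N(K)\cap Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (1) is immediate from Lemma~\ref{lem:closure}(2).

If (2) fails, choose vertices $v_1,\dots,v_p$ in order along the geodesic, pairwise at distance at least three, and neighbours $z_i\in Z$ of them. All neighbours of $z_i$ on the geodesic are within distance two of $v_i$. The whole geodesic and the minimal subpaths containing $\{v_i:i\in I_a\}$ contradict Lemma~\ref{lem:closure}(2).

For (3), let $B\subseteq N(K)\cap Z$, and suppose that each vertex of $K$ has at most $\Delta\ge1$ neighbours in $B$. We claim that $|B|<13p^2\Delta$. For $b\in B$, let $A_b$ be one of the given walks from $z$ to a neighbour of $b$. By (2), it touches at most $6p\Delta$ vertices of $B$. Say that distinct $b,b'$ conflict if $A_b$ touches $b'$ or $A_{b'}$ touches $b$. The conflict graph has average degree at most $12p\Delta$. If $|B|\ge13p^2\Delta$, Tur\'an's theorem gives $b_1,\dots,b_p$ without conflicts. The sets $\bigcup_{i\le p}A_{b_i}$ and $\bigcup_{i\in I_a}A_{b_i}$ are $Z$-light and contradict Lemma~\ref{lem:closure}(2).

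The first bound is the claim with $\Delta=2\lambda$. For the second, fix a residue modulo three and put in $B$ one vertex for each attained distance with this residue. Then the claim applies with $\Delta=1$.
\end{proof}

\section{A framework for counting distance profiles}\label{sec:framework}

\begin{theorem}\label{thm:profiles}
There is a constant $c=c(t)\ge1$ with the following property. Let $T\ge\lambda\ge2$ be integers and let $G$ be a connected $S_t$-free graph of degeneracy at most $\lambda$. Let $Y$ be a set of at most $\lambda$ vertices, pairwise at distance at most $\lambda$, and let $y_0\in Y$. For every $\rho$, the vertices at distance $\rho$ from $y_0$ have at most $\lambda^c n/T+T^c$ distinct profiles on $Y$.
\end{theorem}

The following example shows why we cannot bound the VC-dimension instead. Take a sequence of $2^k+1$ cliques of size $k$, and join consecutive ones by a perfect matching. To each clique but the last, add a vertex adjacent to this clique and to a subset of the next, using each subset of the $k$ matching paths once. The graph is AT-free and has maximum degree $O(k)$. Yet balls centred at the added vertices shatter the last clique.

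We now fix the notation for the proof. Let $U$ be a set of $N$ vertices at distance $\rho$ from $y_0$, with distinct profiles on $Y$. For $u\in U$ and $y\in Y$, fix a geodesic $P(u,y)$ from $u$ to $y$. Put $h(v)=d(v,y_0)$. For $v\in P(u,y)$ we have $h(v)\le d(v,y)+\lambda$ and $d(u,y)\le\rho+\lambda$. Therefore
\begin{equation}\label{eq:height}
\rho-h(v)\ \le\ d(u,v)\ \le\ \rho-h(v)+2\lambda .
\end{equation}
Let $\Sigma(u)$ consist of the first $7T$ vertices of each path $P(u,y)$, or of the whole path if it has fewer. Thus $|\Sigma(u)|\le7T^2$.

A \emph{target} is a pair $(y,r)$ with $y\in Y$ and $r$ an integer with $|r-\rho|\le\lambda$. There are at most $3\lambda^2$ targets. A sequence of targets $(y_1,r_1),\dots,(y_p,r_p)$ defines disjoint \emph{cells} $V_1,\dots,V_p$: a vertex $v$ lies in $V_i$ if $i$ is the largest index minimizing $d(v,y_i)-r_i$. Such Voronoi cells are used in~\cite{CEV07} to build clique minors.

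\subsection{Gadgets}

For a set $\Omega$ with $Y\subseteq\Omega\subseteq V$, put $Q=(T|\Omega|)^{c_0}$, where the constant $c_0$ is fixed in Lemma~\ref{lem:gadget}. Let $Z(\Omega)$ consist of $\Omega$ and of the vertices that lie in at least $N/Q$ of the sets $\Sigma(u)$. It has size $(T|\Omega|)^{O(1)}$.

\begin{definition}
Write $Z=Z(\Omega)$. An \emph{$\Omega$-gadget} consists of \emph{owners} $u_1,\dots,u_p\in U$, not necessarily distinct, targets $(y_1,r_1),\dots,(y_p,r_p)$, a \emph{body} $K$ and \emph{tails} $R_1,\dots,R_p$, such that:
\begin{itemize}
\item[(G1)] $K$ is connected and disjoint from $Z^+$, and $K=A_1\cup\dots\cup A_p$, where $A_i$ is a short initial segment of some path $P(u_i,y)$;
\item[(G2)] $R_i$ is a subpath of $P(u_i,y_i)$ that touches $K$, lies in the cell $V_i$, and ends in $\Omega$;
\item[(G3)] no vertex of $Z$ on a tail has a neighbour in $K$.
\end{itemize}
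\end{definition}

\begin{lemma}\label{lem:gadget}
If $c_0$ is large enough, then every family of $\Omega$-gadgets with disjoint sets of owners has fewer than $N/T$ members.
\end{lemma}
\begin{proof}
Suppose that there are at least $N/T$. If a tail meets its body, we keep only its part after the last common vertex. This part is nonempty because the tail ends in $Z$. So each tail is disjoint from its body and touches it.

The \emph{private part} of a gadget is $\bigcup_i\Sigma(u_i)\setminus Z$. It contains the body and has at most $7pT^2$ vertices. Every vertex lies in fewer than $N/Q$ private parts. A greedy choice therefore gives at least $Q/(7pT^3)$ gadgets with disjoint private parts.

Call a vertex of a body a \emph{contact} if it has a neighbour in $Z$. By Lemma~\ref{lem:light}(2), a body has at most $3p^2$ contacts. The \emph{signature} of a gadget consists of its targets, the last vertices of its tails, and the sets $D_i=\{d(v,y_i):v\text{ is a contact}\}$. All these distances are within $5T$ of $\rho$. So there are $(T|\Omega|)^{O(1)}$ signatures, with an exponent independent of $c_0$. We keep the gadgets with the most frequent signature.

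For each of them, let $\Theta$ be the set of vertices $w\in R_i\cap Z$, $i\le p$, such that $d(w,y_i)$ is within one of a member of $D_i$. Each $R_i$ lies on a geodesic to $y_i$, so $|\Theta|\le9p^3$. We pass to a subfamily whose sets $\Theta$ form a sunflower, and add to each private part the petal of its gadget. The enlarged private parts are disjoint and have size $O(T^2)$. If $c_0$ is large enough, Lemma~\ref{lem:touch}(2) now gives $p+t$ gadgets whose enlarged private parts are pairwise anticomplete. In particular their bodies are pairwise anticomplete.

\begin{myclaim}
If $\Gamma,\Gamma'$ are two of these gadgets, then the body $K$ of $\Gamma$ is anticomplete to the tails of $\Gamma'$.
\end{myclaim}
Suppose that a vertex $w$ of the $i$-th tail of $\Gamma'$ touches $K$. By~\eqref{eq:height}, we have $h>\rho-4T$ on $K$, while the vertices of this tail outside $\Sigma(u_i')$ have $h\le\rho-5T$. So $w\in\Sigma(u'_i)$. Since $w$ is not in the private part of $\Gamma'$, it lies in $Z$. Thus $w\notin K$, and $w$ is adjacent to a contact of $K$. The two signatures agree, so $w$ belongs to the set $\Theta$ of $\Gamma'$. It is not in the petal, so it is in the core. But then $w$ lies on a tail of $\Gamma$, contrary to (G3). $\diamond$

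\smallskip
Name the bodies $K_1,\dots,K_p,E_1,\dots,E_t$. Let $X_i$ be the union of the $i$-th tails of $K_1,\dots,K_p$ and of the body $E_a$ with $i\in I_a$. These tails have a common last vertex and lie in the same cell $V_i$. So the sets $X_i$ are connected and disjoint. By the claim, Lemma~\ref{lem:model} applies, a contradiction.
\end{proof}

We use gadgets at two scales. Define
\[
Z_0=Z(Y),\qquad Z_1=Z_0^+,\qquad Z_2=Z(Z_1),\qquad Z_3=Z_2^+ .
\]
Then $Y\subseteq Z_0\subseteq Z_1\subseteq Z_2\subseteq Z_3$ and $|Z_3|\le T^{O(1)}$. A vertex of $U$ is \emph{ordinary} if it is not in $Z_3$ and is not the only owner of any $Y$-gadget. By Lemma~\ref{lem:gadget}, all but at most $N/T+|Z_3|$ vertices of $U$ are ordinary.

\subsection{The geodesics from one vertex}

The next lemma describes the distances realized through a set $W$. The number of descriptions is polynomial in $\lambda+|W|$ and, crucially, does not depend on $T$.

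\begin{lemma}\label{lem:one}
For every $W\subseteq V$ there is a family $\mathcal F(W)$ of $(\lambda+|W|)^{O(1)}$ functions $Y\to\mathbb N\cup\{\infty\}$ with the following property. Let $u$ be ordinary and let $J\subseteq Y$. For $y\in J$, let $w_y\in W\setminus\{u\}$ be a vertex of $P(u,y)$ such that the part $A_y$ of this path strictly before $w_y$ is short and avoids $Z_1$. Put $K=\bigcup_{y\in J}A_y$, and suppose that $N(K)\cap Z_0\subseteq W$. Then some $f\in\mathcal F(W)$ satisfies $f(y)\ge d(u,y)$ for all $y\in Y$, with equality for $y\in J$.
\end{lemma}
\begin{proof}
If $J$ is empty we take $f=\infty$. Otherwise $K$ is $Z_0$-light. We build a list of pairs $(w,\ell)$ with $w\in W$ and $\ell\ge d(u,w)$. We let $f(y)$ be the minimum of $\ell+d(w,y)$ over the list, so that $f\ge d(u,\cdot)$ at all times.

The list starts with the pairs $(b,\delta(b))$ for $b\in N(K)\cap Z_0$, where
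\[
\delta(b)=1+\min\{d(u,v):v\in K\cap N(b)\}.
\]
Then, while some $y\in J$ has $f(y)>d(u,y)$, we \emph{select} $y$ and add the pair $(w_y,d(u,w_y))$. This makes $f(y)=d(u,y)$.

\begin{myclaim}
Fewer than $40p^3$ vertices are selected.
\end{myclaim}
Let $\theta_1<\dots<\theta_k$ be the values of $d(u,\cdot)$ on $N(K)\cap Z_0$, and put $\theta_0=0$ and $\theta_{k+1}=\infty$. By Lemma~\ref{lem:light}(3), $k\le39p^2$. If the claim fails, there are selected vertices $y_1,\dots,y_p$, listed in order of selection, such that all the distances $d(u,w_{y_i})$ lie in one interval $(\theta_l,\theta_{l+1}]$.

We form a $Y$-gadget owned by $u$ alone, which is a contradiction. Its targets are $(y_i,r_i)$ with $r_i=d(u,y_i)$. Its body is $K'=\bigcup_iA_{y_i}$, and $R_i$ is the part of $P(u,y_i)$ from $w_{y_i}$ to $y_i$. Condition (G1) is clear.

Let $v\in R_i$. For every $j$ we have $d(v,y_j)-r_j\ge-d(u,v)$, with equality for $j=i$. Equality for some $j>i$ would put $v$, and hence $w_{y_i}$, on a geodesic from $u$ to $y_j$. Then $y_j$ would not have been selected. So $v\in V_i$, and (G2) holds.

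Suppose that $b\in R_i\cap Z_0$ has a neighbour in $K'$. Then $d(u,b)$ is one of $\theta_1,\dots,\theta_k$ and exceeds $\theta_l$, so $d(u,b)\ge\theta_{l+1}$. All vertices of $K'$ are at distance less than $\theta_{l+1}$ from $u$, so $\delta(b)\le d(u,b)$. Thus $f(y_i)=d(u,y_i)$ for the initial list, and $y_i$ would not have been selected. This proves (G3). $\diamond$

\smallskip
It remains to count the lists that can arise for a given $W$, over all choices of $u$, $J$ and the $w_y$. By~\eqref{eq:height}, every pair in such a list satisfies
\[
\rho-h(w)\le\ell\le\rho-h(w)+2\lambda+2 .
\]
So there are at most $(2\lambda+3)|W|$ possible pairs, and $(\lambda+|W|)^{O(1)}$ possibilities for the selected ones.

Since $d(u,b)\le\delta(b)\le d(u,b)+2$, the function $\delta$ takes $O(1)$ values. It is determined by these values $\theta$ and by the sets $\{b:\delta(b)\le\theta\}$. There are at most $(2\lambda+3)|W|$ possibilities for each value. Each of the sets is contained in $W$ and equals $N(K_\theta)\cap Z_0$, where $K_\theta=\{v\in K:d(u,v)<\theta\}$ is $Z_0$-light. By Lemma~\ref{lem:light}(1) and Sauer--Shelah, there are at most $(|W|+1)^p$ possibilities for it.
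\end{proof}

\subsection{Counting all profiles}

\begin{proof}[Proof of Theorem~\ref{thm:profiles}]
Call an ordinary vertex $u$ \emph{shallow} if every path $P(u,y)$ meets $Z_3$ within its first $T$ vertices, and \emph{deep} otherwise. For a shallow vertex, apply Lemma~\ref{lem:one} with $J=Y$, with $W=Z_3$, and with $w_y$ the first vertex of $P(u,y)$ in $Z_3$. Its profile belongs to $\mathcal F(Z_3)$. So there are $T^{O(1)}$ shallow vertices.

Each deep vertex $u$ has an initial segment of some $P(u,y)$ with exactly $T$ vertices, none in $Z_3$. Let $q=\lambda^{O(1)}$ be an integer to be fixed below. While at least $qn/T$ deep vertices are ungrouped, some vertex $z$ lies on the segments of $q$ of them, and we make these $q$ vertices a \emph{group}. In the end, fewer than $qn/T$ deep vertices are ungrouped.

\begin{myclaim}
For a suitable $q$, every group contains the owners of a $Z_1$-gadget.
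\end{myclaim}
Let $K_z$ be the union of the initial segments from the members of the group to $z$. It avoids $Z_3=Z_2^+$. By Lemma~\ref{lem:light}(3), the set $B=N(K_z)\cap Z_2$ has size $O(\lambda)$.

For a member $u$ and $y\in Y$, let $w(u,y)$ be the first vertex of $P(u,y)$ in $Z_1\cup B$. It exists because $y\in Z_1$, and it differs from $u$. Put $J_u=\{y:w(u,y)\in B\}$. Vertices of $B$ have $h\ge\rho-T$. So for $y\in J_u$, inequality~\eqref{eq:height} shows that the part of $P(u,y)$ before $w(u,y)$ is short.

Let $\widehat K$ be the union of $K_z$ and of all these parts, over all members $u$ and all $y\in J_u$. It avoids $Z_1=Z_0^+$, and each of its vertices is joined to $z$ by at most two short geodesics inside it. By Lemma~\ref{lem:light}(3) again,
\[
W=B\cup\bigl(N(\widehat K)\cap Z_0\bigr)
\]
has size $O(\lambda)$, whatever the value of $q$. Lemma~\ref{lem:one} gives each member $u$ a function $f_u\in\mathcal F(W)$ with $f_u\ge d(u,\cdot)$, with equality on $J_u$.

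As $|\mathcal F(W)|\le\lambda^{O(1)}$, we can fix $q=\lambda^{O(1)}$ so that more than $(3\lambda^2+1)^p$ members share one function $f$. Their profiles are distinct, and so are their sets of targets $\{(y,r):d(u,y)\le r\}$. By Sauer--Shelah, these sets shatter some targets $(y_1,r_1),\dots,(y_p,r_p)$. In particular, there are members $u_1,\dots,u_p$ with function $f$ such that
\[
d(u_i,y_j)\le r_j\iff i=j .
\]
For $j\ne i$ we get $f(y_i)\ge d(u_j,y_i)>r_i\ge d(u_i,y_i)$. Hence $y_i\notin J_{u_i}$.

Let $R_i$ be the part of $P(u_i,y_i)$ from $u_i$ to $w(u_i,y_i)$. It avoids $B$ and ends in $Z_1$. The index $i$ is the unique minimizer of $d(v,y_j)-r_j$ at $v=u_i$, and remains so as $v$ moves along a geodesic to $y_i$. Thus $R_i\subseteq V_i$. Take as body the union of the initial segments from $u_1,\dots,u_p$ to $z$. Conditions (G1) and (G2) hold. Condition (G3) holds because every vertex of $Z_2$ with a neighbour in the body belongs to $B$. $\diamond$

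\smallskip
By Lemma~\ref{lem:gadget} there are fewer than $N/T$ groups. Altogether,
\[
N\le \frac NT+|Z_3|+T^{O(1)}+\frac{qn}{T}+\frac{qN}{T}.
\]
Since $N\le n$, the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:alg}

\subsection{The algorithm}

Suppose that $\mathcal C$ omits a split graph. By Lemma~\ref{lem:universal}, its members are $S_t$-free for some $t\ge3$. Let $c$ be given by Theorem~\ref{thm:profiles}, and put
\[
\eps=\frac1{2c(20c+61)},\qquad r=\lceil n^{20\eps}\rceil,\qquad T=\lceil n^{1/(2c)}\rceil .
\]
Let $G\in\mathcal C$ have degeneracy at most $n^\eps$. We may assume that $n$ is large.

\smallskip\noindent
{\bf Algorithm.}
Compute the pieces of Lemma~\ref{lem:division}. Each has a nonempty boundary, because $G$ is connected and $r<n$. For each piece $P$, do the following.
\begin{enumerate}
\item Run a BFS in $G$ from every vertex of $\partial P$, and compute all distances $d_P$ inside $P$.
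\item Choose $y_0\in\partial P$. Sort the vertices $x\notin V(P)$ with $d(y_0,x)\ge e(y_0)-2r$ by their profile on $\partial P$. Let $X$ contain one vertex for each profile.
\item For every $u\in V(P)$, output the maximum, over $x\in X\cup V(P)$, of
\begin{equation}\label{eq:dist}
\min\Bigl\{d_P(u,x),\ \min_{b\in\partial P}\bigl(d_P(u,b)+d(b,x)\bigr)\Bigr\},
\end{equation}
where $d_P(u,x)=\infty$ for $x\notin V(P)$.
\end{enumerate}

\noindent
{\bf Correctness.}
A geodesic from $u$ either stays in $P$ or first leaves it at a boundary vertex. So~\eqref{eq:dist} equals $d(u,x)$, and for $x\notin V(P)$ it depends only on the profile of $x$. Since $d(u,y_0)\le r$, a vertex $x$ farthest from $u$ satisfies $d(y_0,x)\ge e(u)-r\ge e(y_0)-2r$. Hence the output is $e(u)$.

\smallskip\noindent
{\bf Complexity.}
Steps 1 and 2 take $O(|\partial P|m+r^3)$ time, using radix sort. Step 2 involves at most $2r+1$ BFS layers. Theorem~\ref{thm:profiles}, with $Y=\partial P$ and $\lambda=r$, gives $|X|=O(r^{c+1}n^{1-1/(2c)})$. Step 3 takes $O(r^2(|X|+r))$ time. There are $O(n)$ pieces, and $m\le n^{1+\eps}$. The total time is therefore
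\[
O\bigl(mn^{4/5}\log n+mn/r^{1/10}+r^{c+3}n^{2-1/(2c)}\bigr)=O(n^{2-\eps}).
\]
If instead $\kappa>n^\eps$, one BFS per vertex takes $O(nm)=O(\kappa mn^{1-\eps})$ time. This proves the first part of Theorem~\ref{thm:main}.

\subsection{The lower bound}\label{sec:lower}

We recall the standard reduction~\cite{RV13,BCH16}. Let $A,B$ be sets of $N$ vectors in $\{0,1\}^d$. Form a clique on the $d$ coordinates and two more vertices $\alpha,\beta$. Add a vertex for each vector, adjacent to its nonzero coordinates, and also to $\alpha$ or $\beta$ according as it comes from $A$ or $B$. This split graph has degeneracy at most $d+1$. Its diameter is three if there is an orthogonal pair, and at most two otherwise.

Suppose that the diameter of split graphs of degeneracy at most $n^\eps$ can be computed in $O(n^{2-\eps})$ time, where we may assume $\eps<1$. This solves OV in $O(N^{2-\eps})$ time when $d+1\le N^\eps$. For larger $d$, exhaustive search takes $O(N^2d)=O(N^{2-\eps}d^2)$ time. So the OV hypothesis fails, which proves the second part. \qed

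\section{Extensions to dense graphs}\label{sec:extensions}

\subsection{Distance VC-dimension}

We use the following case of the Ne\v set\v ril--R\"odl theorem. In an \emph{ordered bipartite graph}, the left and right sides are each linearly ordered. Copies are induced and preserve sides and orders.

\begin{theorem}[\cite{NR77}]\label{thm:nr}
For all ordered bipartite graphs $\Pi_0,A_1,\dots,A_j$ and every $k$, there is an ordered bipartite graph $\Pi$ with the following property. For every $k$-colouring of the copies of $A_1,\dots,A_j$ in $\Pi$, there is a copy of $\Pi_0$ in which, for each $i$, all copies of $A_i$ have the same colour.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:vc}]
Balls of radius one shatter arbitrarily large sets in split graphs and in co-bipartite graphs. For the converse, by Lemma~\ref{lem:universal}, it suffices to bound the distance VC-dimension of a graph $G$ that has neither $S_t$ nor $Q_t$ as an induced minor.

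\smallskip\noindent
{\bf The pattern.}
We write edges of a bipartite graph as $ai$, with $a$ on the left. A far pair $ai,bj$ with $a<b$ has one of two \emph{types}, according as $i<j$ or $i>j$. A \emph{chain} is a set of pairwise far edges whose pairs all have the same type. We order a chain by its left ends.

Let $F$ be a bipartite graph with no $4$-cycle and with $|E(F)|\ge t|V(F)|$, for instance the incidence graph of a large projective plane. Let $\Pi_0$ be the disjoint union of $S_t^*$ and, for each type, of a long sequence of copies of $F$. We order each sequence so that edges of distinct copies form pairs of its type. Let $\Pi$ be given by Theorem~\ref{thm:nr} for the chains with two or three edges and a large enough constant number of colours.

Suppose that the balls of $G$ shatter a set as large as the right side of $\Pi$. Then there are vertices $u_a,x_i$ and radii $r_a$ such that $d(u_a,x_i)\le r_a$ exactly when $ai\in E(\Pi)$. By attaching a pendant path to each $u_a$ and moving $u_a$ to its tip, we may assume that all radii equal one value $R$. This creates no $S_t$ or $Q_t$ induced minor, since these graphs have minimum degree at least three.

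For an edge $e=ai$, fix a geodesic $P_e$ from $u_a$ to $x_i$. Let $P_e(\tau)$ be its vertex at distance $\tau$ from $u_a$, which we call its vertex at \emph{time} $\tau$. The triangle inequality gives
\begin{equation}\label{eq:time}
d\bigl(P_{ai}(\tau),P_{bj}(\tau')\bigr)\le\tau'-\tau\quad\Longrightarrow\quad aj\in E(\Pi).
\end{equation}
So if $e,f$ are far, then $P_e$ and $P_f$ are disjoint, and every edge between them has the form $P_e(\tau)P_f(\tau)$. If they touch, let $I(e,f)$ be the interval from the first to the last such $\tau$.

Colour a two-edge chain according to whether its paths touch. Colour a three-edge chain by the relative order, with ties, of the ends of its three intervals, using an extra colour if one is undefined. We work in a copy of $\Pi_0$ given by Theorem~\ref{thm:nr}, and refer to the conclusion of that theorem as \emph{homogeneity}.

If no far pair has touching paths, then Lemma~\ref{lem:subdiv} gives an $S_t$ induced minor. So for one of the two types, all pairs have touching paths. From now on we consider only this type. The corresponding sequence of copies of $F$ provides chains as long as we need.

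\begin{myclaim}\label{cl:prism}
No chain contains $e_1<\dots<e_t<f_1<\dots<f_t$ such that all intervals $I(e_i,f_j)$ contain a common interval $[\tau,\tau+1]$.
\end{myclaim}
Otherwise split $P_{e_i}\cup P_{f_i}$ into the set $A_i$ of vertices at times at most $\tau$ and the set $B_i$ of the others. These sets are connected. The $A_i$ pairwise touch, as do the $B_i$, and $A_i$ touches $B_j$ exactly when $i=j$. This is a model of $Q_t$. $\diamond$

\begin{myclaim}\label{cl:helly}
For a chain $e<f<g$, the interval $I(e,g)$ meets both $I(f,g)$ and $I(e,f)$.
\end{myclaim}
Suppose that $I(e,g)$ and $I(f,g)$ are disjoint. By homogeneity, in a long chain with last edge $g$, the intervals $I(e,g)$ are pairwise disjoint. Arrange them by time, and choose $t$ blocks of $t$ consecutive intervals, skipping one interval between blocks. The subpaths of $P_g$ spanning the blocks are pairwise anticomplete. Each touches the paths $P_e$ of its own block and no path of another block. These $t^2$ paths are disjoint and pairwise touch, so we have a model of $S_t$. The other case is symmetric, using the first edge of the chain. $\diamond$

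\begin{myclaim}\label{cl:point}
For a chain $e<f<g$, the three intervals are equal and consist of one point.
\end{myclaim}
Cut a long chain into halves $\mathcal E<\mathcal E'$. By Claim~\ref{cl:helly} and the Helly property of intervals, there are integers $\theta_e$ and $\theta_f$ with $\theta_e,\theta_f\in I(e,f)$ for all $e\in\mathcal E$ and $f\in\mathcal E'$. Let $\theta$ be a median of the values $\theta_e$, $e\in\mathcal E$. By Claim~\ref{cl:prism}, fewer than $t$ of the $\theta_f$ exceed $\theta$, and fewer than $t$ are below it. Discard these edges $f$.

Each remaining interval $I(e,f)$ equals $\{\theta\}$, or contains $[\theta-1,\theta]$, or contains $[\theta,\theta+1]$. By the bipartite Ramsey theorem, one alternative holds on the product of a $t$-element subset of $\mathcal E$ and a $t$-element subset of $\mathcal E'$. By Claim~\ref{cl:prism}, it is the first. Homogeneity now gives the claim. $\diamond$

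\smallskip\noindent
{\bf The model.}
Fix edges $g_0$ and $g_1$ in the first and last copies of $F$, and consider only the copies in between. For edges $e<f$ in distinct copies, Claim~\ref{cl:point} gives $I(e,f)=I(e,g_1)=I(g_0,g_1)$. Write this interval as $\{\theta\}$ and put $v_e=P_e(\theta)$. Then $v_ev_f$ is the only edge between $P_e$ and $P_f$.

An edge $ai$ cannot satisfy both $v_{ai}=v_{aj}$ and $v_{ai}=v_{bi}$ with $j\ne i$ and $b\ne a$ in its copy. By~\eqref{eq:time}, the edge $bj$ would then complete a $4$-cycle of $F$. So every edge $e$ has an end at which no other edge has the same vertex $v_e$. As $|E(F)|\ge t|V(F)|$, each copy contains a star of $t$ edges with distinct vertices $v_e$.

The paths of this star have a common endpoint. None of them contains the vertex $v_{e'}$ of another edge of the star, because $v_{e'}$ has neighbours on the paths of other copies. Take the union of their subpaths from the common endpoint up to $v_e$, excluding $v_e$. This set is nonempty and connected. It touches the $t$ vertices $v_e$ without containing them, and it is anticomplete to all paths of other copies.

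Use these sets, from $t$ copies, as the branch sets of $s_1,\dots,s_t$. Join each of the $t^2$ vertices $v_e$ to a vertex $v_f$ taken from its own unused copy. The resulting pairs are the branch sets of the clique. So $S_t$ is an induced minor of $G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
If $\mathcal C$ omits a split graph, Theorem~\ref{thm:vc} bounds its distance VC-dimension by a constant $d$. The Las Vegas algorithm of Chan et al.~\cite{CCG25} then computes the diameter in $\tilde O(mn^{1-1/(2d)})$ time. The lower bound is the reduction of Sec.~\ref{sec:lower}.
\end{proof}

\subsection{The role of sparsity}

Call an algorithm combinatorial if it avoids fast matrix multiplication and similar algebraic methods. No combinatorial algorithm is known to detect a $4$-clique in an $N$-vertex graph in $O(N^{4-\eps})$ time.

\begin{proposition}\label{prop:clique}
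Detecting a $4$-clique in an $N$-vertex graph reduces, in $O(N^2)$ time, to computing the diameter of an $S_3$-free graph with $O(N^2)$ edges.
\end{proposition}
\begin{proof}
Given a graph $F$, take cliques $\{a_v\}$ and $\{b_v\}$ indexed by $V(F)$. Join $a_v$ to $b_w$ whenever $vw\notin E(F)$, including when $v=w$. For each edge $vw$ of $F$, add a vertex adjacent to $a_v,a_w$ and a vertex adjacent to $b_v,b_w$.

The vertices of the two cliques are pairwise at distance at most two. So distance four can occur only between added vertices on opposite sides. It occurs exactly when their two edges span a $4$-clique of $F$.

Among three pairwise anticomplete connected sets, one avoids both cliques. It is a single vertex of degree two, and so cannot touch three other branch sets. Hence the graph is $S_3$-free.
\end{proof}

\section{Conclusion}\label{sec:ccl}

Under the OV hypothesis, the sparse members of an induced-minor-closed class have a truly subquadratic diameter algorithm exactly when the class omits a split graph. The same criterion holds at all densities when the class omits a co-bipartite graph.

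Our results leave open the dense members of classes that contain all co-bipartite graphs but omit a split graph. Some of these are easy, such as AT-free graphs~\cite{Duc21}. Proposition~\ref{prop:clique} suggests that others require algebraic methods, and we do not know whether such methods always suffice. It would also be interesting to replace the degeneracy by the clique number in Theorem~\ref{thm:main}, and to find the best dependence of $\eps$ on the excluded split graph.

\end{document}
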